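\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pres}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\PSL}{PSL(2,\C)}
\newcommand{\SL}{SL(2,\C)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{An elementary proof of the Tits alternative for generalized
triangle groups of type $(3,4,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized triangle group of type $(3,4,2)$ is a quotient of
$\Z_3*\Z_4$ by the square of a cyclically reduced word of length at
least $2$. Howie and Williams, building on work of Benyash-Krivets and
Barkovich, showed that these groups satisfy the Tits alternative. We
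give a short proof of the whole result from classical facts about
$2\times2$ matrices. It needs no homological methods and no computer
calculations.
\end{abstract}

\section{Introduction}

Let $p,q,r\geq2$, and let $w$ be a cyclically reduced word of length
at least $2$ in $\Z_p*\Z_q$. The group
\[ \pres{x,y}{x^p=y^q=w(x,y)^r=1} \]
is called a \emph{generalized triangle group} of type $(p,q,r)$.
Rosenberger's conjecture~\cite{Ros} predicts that it satisfies the
Tits alternative: either it is virtually soluble or it has a
non-abelian free subgroup. The conjecture has been reduced to the
types $(2,3,2)$, $(2,4,2)$ and $(2,5,2)$; see~\cite{FRR} for a survey
and~\cite{H242} for later developments. Our subject is the type
$(3,4,2)$, for which we give a new proof of the following result.

\begin{maintheorem}
Let $k\geq1$, let $w=x^{\alpha_1}y^{\beta_1}\cdots
x^{\alpha_k}y^{\beta_k}$ with $\alpha_i\in\{1,2\}$ and
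$\beta_i\in\{1,2,3\}$, and put $\Gamma=\pres{x,y}{x^3=y^4=w^2=1}$. If
$k=1$ and $\beta_1$ is odd then $\Gamma\cong S_4$. In every other case
$\Gamma$ has a non-abelian free subgroup. In particular, $\Gamma$
satisfies the Tits alternative.
\end{maintheorem}

The existing proof is spread over two papers. Benyash-Krivets and
Barkovich~\cite{BKB} treat even $k$. Howie and Williams~\cite{HW}
treat odd $k$, using homological criteria for free subgroups
from~\cite{H98} to handle cyclic representations and repeated roots of
a trace polynomial. They finish with a computer enumeration of words
with $k\leq7$ and a GAP calculation.

We divide the proof according to the parity of $\sum\beta_i$ instead.
The even case, including all groups with an essential cyclic
representation, is a single dimension count. In the odd case we
observe that the two trace polynomials used in~\cite{HW} are congruent
modulo $\sqrt2$. With this constraint, their first few coefficients
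leave only five words with $k>1$, and these are dealt with by hand.

Several ingredients come from earlier work. The polynomials $\tau$ and
$\sigma$, the lists of their possible roots, and the evaluation of
$\sigma$ at a reducible representation are from~\cite{HW}. The word
$v$ of Lemma~\ref{lem:uv}, and the usefulness of a subgroup of index
$4$ for it, were found there by computer. Counting dimensions for a
subgroup of index $2$, and reducing trace polynomials modulo $2$, are
methods used for the type $(2,4,2)$ by Benyash-Krivets and by Howie;
see the account in~\cite[\S\S2--3]{H242}. Lemma~\ref{lem:arcs} is akin
to the coefficient formulae of~\cite[Lemma~9]{HW2m2}, which are used
in~\cite[\S7]{H332} to read off the block structure of a word. We use
these ideas, but assume no previously known case of the conjecture.

\section{Preliminaries}

We rely on the following classical facts.
\begin{enumerate}
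\item[(A)] A finitely generated subgroup of $\PSL$ with no non-abelian
free subgroup fixes a point of the Riemann sphere, or preserves a pair
of points, or is isomorphic to $A_4$, $S_4$ or $A_5$ (see~\cite{Ros}
or~\cite[\S2]{H242}).
\item[(B)] (Vogt, Fricke; see~\cite{Gold,Hor}.) The trace of a word in
$X,Y\in\SL$ is an integer polynomial in $\tr X,\tr Y,\tr XY$. The
trace of a word in $X_1,X_2,X_3\in\SL$ is a polynomial in the traces
of
\[ X_1,\quad X_2,\quad X_3,\quad X_1X_2,\quad X_1X_3,\quad
X_2X_3,\quad X_1X_2X_3, \]
and the $7$-tuples of traces that occur form the zero set of one
polynomial on $\C^7$.
\item[(C)] A system of fewer than $n$ polynomial equations on $\C^n$
has either no solutions or infinitely many.
\end{enumerate}
We use the same letter for a matrix in $\SL$ and its image in $\PSL$.
The image has order $2$, $3$, $4$, $5$ exactly when the trace is $0$,
$\pm1$, $\pm\sqrt2$, $(\pm1\pm\sqrt5)/2$ respectively. A subgroup is
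\emph{reducible} if it fixes a point, that is, if its matrices can
simultaneously be made upper triangular.

\begin{lemma}\label{lem:elementary}
Let $H\leq\PSL$ be generated by one or two elements of order $3$ and
one further element. If $H$ has no non-abelian free subgroup, then $H$
is reducible or is isomorphic to $S_3$, $A_4$, $S_4$ or $A_5$.
\end{lemma}

\begin{proof}
By (A) we may suppose that $H$ preserves a pair of points and fixes
neither. The generators of order $3$ fix both points, so they generate
a group of order $3$. The further generator swaps the points, so it is
an involution inverting that group. Thus $H\cong S_3$.
\end{proof}

From now on we write $x^{-1}$ for $x^2$ and $y^{-1}$ for $y^3$ in $w$,
so that $\alpha_i=\pm1$ and $\beta_i\in\{1,-1,2\}$. This preserves the
parity of each $\beta_i$. Let $\kappa$ be the number of $i$ with
$\beta_i=2$. By (B) there is a polynomial $P\in\Z[t,\lambda]$ such
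that $\tr w(X,Y)=P(t,\lambda)$ whenever $\tr X=1$, $\tr Y=t$ and
$\tr XY=\lambda$; in this situation $\tr XY^{-1}=t-\lambda$. Every
pair $(t,\lambda)\in\C^2$ is realized by
\begin{equation}\label{eq:XY}
X=\mat{1}{1}{-1}{0},\qquad Y=\mat{0}{z^{-1}}{-z}{t},\qquad
\lambda=-z-z^{-1}.
\end{equation}
In $Y$, $Y^{-1}$ and $Y^2=tY-I$, a negative power of $z$ occurs only
in the upper right entry, which is $z^{-1}$, $-z^{-1}$ and $tz^{-1}$
respectively. The lower left entry of $X^{\pm1}$ is $\mp1$. So the
lowest term in $z$ of $\tr w(X,Y)$ is $\pm t^\kappa z^{-k}$, and
\begin{equation}\label{eq:lead}
P(t,\lambda)=\pm t^\kappa\lambda^k+\text{terms of lower degree in
}\lambda.
\end{equation}

When $\kappa=0$ we can describe all the coefficients. Regard $w$ as a
cyclic word of $2k$ letters $x^{\pm1},y^{\pm1}$. An \emph{arc} is a
run of at most $2k$ consecutive letters that begins with a negative
letter and ends with a positive one. Its \emph{weight} is
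$t^ez^{\ell-1}$, where $\ell$ is its length and $e\in\{0,1,2\}$ is the
number of its end letters equal to $y^{\pm1}$.

\begin{lemma}\label{lem:arcs}
If $\kappa=0$ then
\[ \pm z^kP(t,-z-z^{-1})=z^{2k}+\sum_{\mathcal A}\
\prod_{A\in\mathcal A}\mathrm{weight}(A), \]
where $\mathcal A$ runs over all sets of pairwise disjoint arcs, the
empty set contributing $1$.
\end{lemma}

\begin{proof}
Let $M(x)$, $M(x^{-1})$, $M(y)$, $M(y^{-1})$ and $S$ be, respectively,
\[ \mat{1}{0}{1}{1},\quad \mat{1}{1}{0}{1},\quad
\mat{1}{0}{tz}{z^2},\quad \mat{1}{tz}{0}{z^2},\quad
\mat{0}{1}{-1}{0}. \]
The matrices~\eqref{eq:XY} satisfy $X^{\pm1}=\pm SM(x^{\pm1})$ and
$zY^{\pm1}=\pm M(y^{\pm1})S$. Since $S^2=-I$, it follows that
$z^k\tr w(X,Y)=\pm\tr M(l_1)\cdots M(l_{2k})$, where
$l_1,\dots,l_{2k}$ are the letters of $w$.

Expand this trace as a sum over all ways of putting an index $1$ or
$2$ in each of the $2k$ gaps between letters. The term with all
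indices $2$ is $z^{2k}$. In any other non-zero term, the index can
change from $1$ to $2$ only at a negative letter, and back only at a
positive letter. These terms therefore correspond to the sets of
disjoint arcs, with index $2$ in the gaps inside the arcs. A letter
$y^{\pm1}$ contributes $tz$ at an end of an arc and $z^2$ in its
interior, and every other letter contributes $1$. Each gap adjoins
exactly one letter $y^{\pm1}$, so each arc contributes its weight.
\end{proof}

\section{Proof of Main Theorem}

Put
\[ \tau(\lambda)=P(\sqrt2,\lambda),\qquad
\sigma(\lambda)=P(0,\lambda). \]
Each root of $\tau$ or of $\sigma$ gives a representation
$\Gamma\to\PSL$, $x\mapsto X$, $y\mapsto Y$. Here $X$ has order $3$,
while $Y$ has order $4$ for $\tau$ and order $2$ for $\sigma$.

\begin{lemma}\label{lem:even}
If $\sum\beta_i$ is even then $\Gamma$ has a non-abelian free
subgroup.
\end{lemma}

\begin{proof}
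We can rewrite $w$ and $ywy^{-1}$ as words $w_1$ and $w_2$ in $x_1=x$,
$x_2=yxy^{-1}$, $x_3=y^2$. These three elements generate a subgroup of
index $2$ in $\Gamma$, with Reidemeister--Schreier presentation
\[ K=\pres{x_1,x_2,x_3}{x_1^3=x_2^3=x_3^2=w_1^2=w_2^2=1}. \]
We obtain a representation $K\to\PSL$ from every triple in $\SL$ with
\[ \tr X_1=\tr X_2=1,\qquad
\tr X_3=\tr w_1(X_1,X_2,X_3)=\tr w_2(X_1,X_2,X_3)=0. \]
By (B), the $7$-tuples of traces of these triples form a set
$V\subset\C^7$ defined by six equations. By~\eqref{eq:lead}, $\tau$
has a root, and this supplies such a triple, namely
$(X,YXY^{-1},Y^2)$. Hence $V$ is infinite, by (C).

Suppose that $K$ has no non-abelian free subgroup, and apply
Lemma~\ref{lem:elementary} to each triple. If the triple is reducible,
then in triangular form its diagonal entries are $12$th roots of
unity, and so are the eigenvalues of every word in it. Otherwise every
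word in it has order at most $5$ in $\PSL$. Thus all coordinates of
points of $V$ lie in one finite set, a contradiction.
\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that $\sum\beta_i$ is odd and that $\Gamma$ has no non-abelian
free subgroup. Then $\kappa=0$, $k=2m+1$ is odd, and for some
$0\leq s\leq k$,
\[ \tau(\lambda)=\pm\lambda^{k-s}(\lambda-\sqrt2)^s,\qquad
\sigma(\lambda)=\pm\lambda(\lambda^2-2)^m. \]
\end{lemma}

\begin{proof}
Consider the representation given by a root $\lambda$ of $\tau$. If it
were reducible, an eigenvalue of $w(X,Y)$ would have $12$th power
$(-1)^{\sum\beta_i}=-1$, whereas the eigenvalues are $\pm i$. Since
$Y$ has order $4$, Lemma~\ref{lem:elementary} shows that the image is
$S_4$. There $XY$ and $XY^{-1}$ are odd permutations, so they have
order $2$ or $4$. Hence $\lambda$ and $\sqrt2-\lambda$ both lie in
$\{0,\pm\sqrt2\}$, which forces $\lambda\in\{0,\sqrt2\}$.
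By~\eqref{eq:lead},
\begin{equation}\label{eq:tau}
\tau(\lambda)=\pm(\sqrt2)^\kappa\lambda^{k-s}(\lambda-\sqrt2)^s.
\end{equation}

Next consider a root $\lambda$ of $\sigma$. If its representation is
reducible then $\lambda=2\cos(\pi/3\pm\pi/2)=\mp\sqrt3$. Otherwise
$XY$ is a non-trivial element of $S_3$, $A_4$, $S_4$ or $A_5$. So all
roots of $\sigma$ are among
\begin{equation}\label{eq:roots}
0,\quad \pm\sqrt2,\quad \pm1,\quad \pm\sqrt3,\quad (\pm1\pm\sqrt5)/2.
\end{equation}
In particular $\sigma$ is not the zero polynomial. When $t=0$ we have
$X^3=Y^2=-I$, so up to sign $\sigma$ depends only on the conjugacy
class of the image of $w$ in $\Z_3*\Z_2$. As $\sum\beta_i$ is odd,
this class contains either $y$ or a word $x^{\pm1}y\cdots x^{\pm1}y$.
The first possibility would give $\sigma=0$. So the second holds, and
\eqref{eq:lead}, applied to that word, shows that $\sigma$ has leading
coefficient $\pm1$.

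Since $P$ has integer coefficients, $\tau$ and $\sigma$ have the same
reduction over the two-element field $\Z[\sqrt2]/(\sqrt2)$. The
reduction of $\sigma$ is non-zero, so \eqref{eq:tau} gives
\[ \kappa=0\qquad\text{and}\qquad
\sigma(\lambda)\equiv\lambda^k\pmod 2. \]
Thus every $\beta_i$ is odd, and hence so is $k$. Moreover every
non-constant monic factor of $\sigma$ in $\Z[\lambda]$ has even
constant term. This excludes $\lambda\pm1$, $\lambda^2-3$ and
$\lambda^2\pm\lambda-1$, so by~\eqref{eq:roots} we have
$\sigma=\pm\lambda^{k-2m}(\lambda^2-2)^m$ for some $m$.

Finally, the unitary matrices $X=\diag(e^{i\pi/3},e^{-i\pi/3})$ and
$Y=\diag(-i,i)$ have $\tr XY=\sqrt3$. Therefore
$(\sqrt3)^{k-2m}=|\sigma(\sqrt3)|\leq2$, and the odd number $k-2m$
equals $1$.
\end{proof}

Call two words \emph{equivalent} if they are related by cyclic
permutation, inversion, and the substitutions $x\mapsto x^{-1}$ and
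$y\mapsto y^{-1}$. Equivalent words define isomorphic groups. Note
that a word read backwards is equivalent to the original.

\begin{lemma}\label{lem:words}
If $k>1$ and $\Gamma$ has no non-abelian free subgroup, then $w$ is
equivalent to
\[ u=(xy)^2x^{-1}y^{-1}\qquad\text{or}\qquad
v=xy^{-1}(xy)^2x^{-1}y^{-1}x^{-1}y. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:even}, the conclusions of Lemma~\ref{lem:odd} hold
for $w$ and for every equivalent word. In particular $k=2m+1\geq3$.
The right-hand side in Lemma~\ref{lem:arcs} has constant term $1$, so
it equals
\begin{align}
&(1+z^2)(1+z^4)^m &&\text{when }t=0,\label{eq:t0}\\
&(1+z^2)^{k-s}(1+\sqrt2z+z^2)^s &&\text{when }t=\sqrt2.\label{eq:t2}
\end{align}
Let $n$ be the number of arcs of length $2$; these are pairwise
disjoint and have weight $tz$. Let $n_x$ and $n_y$ be the numbers of
arcs $x^{-1}y^{\pm1}x$ and $y^{-1}x^{\pm1}y$; their weights are $z^2$
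and $t^2z^2$. Subscripts below are taken modulo $k$.

The coefficient of $z^2$ in~\eqref{eq:t0} gives $n_x=1$. So the cyclic
sequence $(\alpha_i)$ consists of one block of $1$'s and one block of
$-1$'s. The coefficient of $z^4$ then shows that $m$ is the number of
$i$ with $\alpha_i=-1$ and $\alpha_{i+2}=1$. Each of the patterns
$(-1,-1,1)$ and $(-1,1,1)$ occurs at most once, and both occur only if
both blocks have length at least $2$. Hence $m\leq2$, and up to
equivalence
\[ (\alpha_1,\dots,\alpha_k)=(1,1,-1)\quad\text{or}\quad
(1,1,1,-1,-1). \]

The coefficients of $z$ and $z^2$ in~\eqref{eq:t2} give
\[ n=s,\qquad 2\binom n2+n_x+2n_y=2\binom s2+k. \]
If $n$ were $k$, the signs of the letters of $w$ would alternate and
all $\alpha_i$ would be equal. So $s<k$, that is, $\tau(0)=0$. Also
$2n_y=k-1$, so the cyclic sequence $(\beta_i)$ changes sign $k-1$
times, and there is exactly one $j$ with $\beta_{j-1}=\beta_j$.
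Reading $w$ backwards reverses each block of $(\alpha_i)$, so we may
take $j\in\{2,3\}$ if $k=3$ and $j\in\{2,3,4\}$ if $k=5$. Inverting
$y$ if necessary, we may also take $\beta_j=\alpha_j$. Then $(k,j)$
determines $w$.

The pairs $(3,2)$ and $(5,3)$ give $u$ and $v$. We evaluate the other
three words at $t=\sqrt2$, $\lambda=0$, where the relations
$x^3=y^4=(xy)^2=1$ hold in $\PSL$:
\[ \begin{array}{c|l|l}
(k,j)&w&\text{value}\\ \hline
(3,3)&(xyx)(y^{-1}x^{-1}y^{-1})&y^{-1}x\\
(5,2)&(xy)^2x(y^{-1}x^{-1})y(x^{-1}y^{-1})&x(xy)y(yx)=x^{-1}y^{-1}x\\
(5,4)&xy^{-1}xyx(y^{-1}x^{-1})^2y&xy^{-1}(xy)^2=xy^{-1}
\end{array} \]
Each value has trace $\pm\sqrt2$, contradicting $\tau(0)=0$.
\end{proof}

\begin{lemma}\label{lem:uv}
If $w=u$ or $w=v$ then $\Gamma$ has a non-abelian free subgroup.
\end{lemma}

\begin{proof}
We represent $\Gamma$ by monomial matrices whose non-zero entries lie
in a group $G$ that has a non-abelian free subgroup. The elements of
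$\Gamma$ with non-zero $(1,1)$ entry form a subgroup, and this entry
defines a homomorphism from that subgroup to $G$. It suffices to show
that the homomorphism is onto.

For $w=u$ take
\[ G=\pres{a,b,c}{a^2=b^2=c^2=(ab)^4=(ac)^2=1}. \]
This is the free product of $\langle a,b\rangle$ and
$\langle a,c\rangle$ amalgamating $\langle a\rangle$, which has index
$4$ in the first and $2$ in the second. So $G$ has a non-abelian free
subgroup. Let
\[ x\mapsto\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}a&0&0\\0&0&bc\\0&ab&0\end{pmatrix}. \]
Then $y^2\mapsto\diag(1,bcab,ac)$ and
$(xy)^2\mapsto\diag(bca,abab,abc)$, and
\[ u\mapsto\begin{pmatrix}0&bab&0\\ababa&0&0\\0&0&abcba\end{pmatrix}.
\]
So $x^3$, $y^4$ and $u^2$ map to the identity. The $(1,1)$ entries of
$y$, $xyx$ and $x^{-1}yx^{-1}$ are $a$, $bc$ and $ab$, which generate
$G$.

For $w=v$ take $G=\pres{a,b}{(ab)^2=1}\cong\Z*\Z_2$, and let
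\[ x\mapsto
\begin{pmatrix}0&0&a&0\\ab&0&0&0\\0&b&0&0\\0&0&0&1\end{pmatrix},\qquad
y\mapsto
\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&0&0&1\\1&0&0&0\end{pmatrix}. \]
Then $(xy)^2\mapsto\diag(a,1,b^2,a)$ and
\[ v\mapsto\begin{pmatrix}0&0&0&ab^{-2}\\0&ab&0&0\\0&0&ba&0\\
b^2a^{-1}&0&0&0\end{pmatrix}. \]
Since $(ab)^2=(ba)^2=1$, the words $x^3$, $y^4$ and $v^2$ map to the
identity. The $(1,1)$ entries of $xy^2$ and $y^2xy^{-1}$ are $a$ and
$b$.
\end{proof}

Now suppose that $\Gamma$ has no non-abelian free subgroup.
Lemmas~\ref{lem:words} and~\ref{lem:uv} give $k=1$, and
Lemma~\ref{lem:even} shows that $\beta_1$ is odd. Conversely, if $k=1$
and $\beta_1$ is odd then $w$ is equivalent to $xy$, so
$\Gamma\cong\pres{x,y}{x^3=y^4=(xy)^2=1}\cong S_4$. The Main Theorem
follows.\qed

\begin{remark}
For $w=u$, the identities $(XY)^2=\lambda XY-I$ and
$\tr XYX^{-1}Y^{-1}=\lambda^2-\sqrt2\lambda+1$ give
$\tau(\lambda)=\lambda^2(\lambda-\sqrt2)$. So this word does need
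separate treatment, although the search reported in the arXiv version
of~\cite{HW} lists no word with $k=3$. The validity of the theorem
there is not affected, since the case $k\leq4$ is covered
by~\cite{LR,Ros}.
\end{remark}

\end{document}
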